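\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\bz}{\mathbf z}
\newcommand{\bw}{\mathbf w}
\newcommand{\btau}{\boldsymbol\tau}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\KK}{\mathbb K}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Inhomogeneous TASEP and partial fractions]{The product formula for
the inhomogeneous multispecies TASEP by partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Asymmetric Simple Exclusion Process, exchange equations,
Schubert polynomials}

\begin{abstract}
We give a short, self-contained proof of Cantini's product formula for the
descending configurations of the inhomogeneous multispecies TASEP on a
ring, for arbitrary rate parameters $(\btau,\bnu)$ and spectral parameters
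$\bz$. Each factor of the formula has two partial fraction expansions, and
each time a particle crosses a neighbour one pole disappears. This gives
both the formula and the existence of a solution of the exchange equations
on the ring. The factorization of the stationary probabilities into double
Schubert polynomials, and their polynomiality, follow.
\end{abstract}

\maketitle

\section{Introduction}

The Totally Asymmetric Simple Exclusion Process (TASEP) is one of the few
systems out of equilibrium whose stationary state is known exactly. With
several species of particles on a ring, that state has a rich combinatorial
structure, described by the multiline queues of Ferrari and Martin
\cite{FM}.

We consider the inhomogeneous model of Cantini \cite{C}. A ring of
$N\geq2$ sites carries one particle of each of the species $1,\dots,N$, so
a configuration is a permutation $\bw=w_1\dots w_N$. If a particle $\alpha$
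is immediately to the left of a particle $\beta>\alpha$, the two are swapped
at rate $\tau_\alpha-\nu_\beta$. There are no other transitions.

For $\bnu=0$, Lam and Williams \cite{LW} conjectured that the stationary
probabilities are positive sums of Schubert polynomials, and that some of
them are products. A multiline queue formula for this case was proposed by
Ayyer and Linusson \cite{AL} and proved by Arita and Mallick \cite{AM}.
Cantini proved the product conjecture, for general $\bnu$, for the
configurations
$$
\bw(N,h)=h\,(h-1)\dots1\,(h+1)\dots N,\qquad 1\leq h\leq N.
$$
To state his result, put
$$
c_\beta=\prod_{\alpha<\beta<\gamma}(\tau_\alpha-\nu_\gamma),\qquad
\sigma(m,N)=(1,m+1,\dots,N,2,\dots,m),
$$
and $\bnu^c=(\nu_N,\dots,\nu_1)$. Species indices always range within
$\{1,\dots,N\}$, and $\mathfrak S_\sigma$ is a double Schubert polynomial.

\begin{theorem}[{\cite[Theorem 1 and Corollary 16]{C}}]\label{th-stat}
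Normalize the stationary measure $(p_\bw)$ by
$p_{12\dots N}=\prod_{\alpha<\gamma}(\tau_\alpha-\nu_\gamma)^{\gamma-\alpha-1}$.
Then the $p_\bw$ are relatively prime polynomials in $\btau,\bnu$ with
integer coefficients, and
$$
p_{\bw(N,h)}=\prod_{\beta\leq h}
\mathfrak S_{\sigma(N-\beta+1,N)}(\btau,\bnu^c)\prod_{\beta>h}c_\beta .
$$
\end{theorem}

The formula is the leading coefficient of the main theorem of \cite{C},
which involves a spectral parameter $z_i$ at each site and is
Theorem~\ref{th-main} below. The proof in \cite{C} has several stages.
Commuting scattering matrices, the Perron--Frobenius theorem and a minimal
degree argument produce a solution of a system of exchange equations. Its
trivial factors and its degree are then determined, and recursions from size
$N$ to size $N-1$ are derived. A further family of factors is propagated by
means of two summation identities. A double induction and an interpolation
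argument conclude.

Kim and Williams \cite{KW} extended the formula to all evil-avoiding
permutations, by a longer argument that starts from Cantini's solution of
the exchange equations. Recently Defant \cite{D} proved the Schubert
positivity conjecture, using the same equations to obtain a coefficient
formula and a tower of projective bundles to interpret it. (Our account of
\cite{D} is based on its abstract.) We do not reprove these extensions.

\medskip

Our proof replaces all the stages listed above by one residue computation,
Proposition~\ref{prop-cross}. We take the claimed product as the definition
of the component of $N\dots21$, and generate the other components on the
ring cut open between sites $N$ and $1$. The factor attached to a particle
$\beta$ can be written as a sum of simple poles in the spectral parameter
of its site, either at $\tau_1,\dots,\tau_\beta$ or at
$\nu_\beta,\dots,\nu_N$. As $\beta$ moves to the right, each crossing removes
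a pole from the first sum. As it moves to the left, each crossing removes a
pole from the second. In both cases one pole survives and the outcome is
the same product of linear forms. Iterating this gives the formula for
every $h$, and the agreement of the two outcomes closes the ring.

The theorems, the exchange equations and the polynomials that appear in them
are Cantini's. The closest precedent of Proposition~\ref{prop-cross} is
\cite[Proposition 24]{C}, which also moves a particle to the right through a
descending block. Spectral parameters were used in this way by Di Francesco
and Zinn-Justin \cite{DZ}. Generating a solution from one reference
component and then checking cyclicity is a familiar method for quantum
Knizhnik--Zamolodchikov equations, see for instance
\cite[Section 3.2]{MHC}. What we add is the pair of expansions and the count
of poles. No result of \cite{C,KW,D} is used in the proofs.

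In Section~\ref{sec-exch} we set up the exchange equations.
Section~\ref{sec-sol} contains the main theorem and its proof, and
Section~\ref{sec-stat} deduces Theorem~\ref{th-stat}. The identification of
the factors with Schubert polynomials is in Appendix~\ref{app}.

\section{Exchange equations}\label{sec-exch}

We treat $\btau,\bnu$ as indeterminates and put
$\KK=\mathbb Q(\btau,\bnu)$. Sites are numbered modulo $N$. The
transposition $s_i$ exchanges $w_i,w_{i+1}$ in a configuration, and
$z_i,z_{i+1}$ in a function of $\bz=(z_1,\dots,z_N)$. For $\alpha<\beta$ let
$$
\pi_i(\beta,\alpha)=
\frac{(z_i-\nu_\beta)(z_{i+1}-\tau_\alpha)}{\tau_\alpha-\nu_\beta}\,\partial_i,
\qquad \partial_i=\frac{1}{z_i-z_{i+1}}(1-s_i).
$$
This operator commutes with multiplication by any function symmetric in
$z_i,z_{i+1}$. If $w_i>w_{i+1}$, we call the step $\bw\to s_i\bw$ a
\emph{move at $i$}; it is the reverse of a transition of the process. The
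\emph{exchange equations} for a family of \emph{components}
$\psi_\bw\in\KK[\bz]$ are, for $1\leq i\leq N$,
\begin{equation}\tag{$\mathrm E_i$}
\psi_{s_i\bw}=\pi_i(w_i,w_{i+1})\,\psi_\bw\qquad\text{whenever }w_i>w_{i+1}.
\end{equation}
As in \cite{C}, we impose the normalization
\begin{equation}\label{norm}
\psi_{12\dots N}=
\prod_{\alpha<\gamma}(\tau_\alpha-\nu_\gamma)^{\gamma-\alpha-1}
\prod_{i=1}^N\Big(\prod_{\alpha<i}(z_i-\tau_\alpha)
\prod_{\gamma>i}(z_i-\nu_\gamma)\Big).
\end{equation}

We need two routine facts. The first says that without $(\mathrm E_N)$ the
system can be solved freely. Write $\bw_0=N\dots21$.

\begin{lemma}\label{lem-open}
For each $F\in\KK[\bz]$, the equations
$(\mathrm E_1),\dots,(\mathrm E_{N-1})$ have exactly one solution with
$\psi_{\bw_0}=F$.
\end{lemma}

\begin{proof}
Every $\bw$ is reached from $\bw_0$ by moves at sites $i<N$. We must show
that the corresponding product of operators depends only on $\bw$. These
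sequences of moves are the reduced words of one permutation, so any two are
connected by commutations and braid relations \cite[Theorem 3.3.1]{BB}.
Operators on disjoint pairs of sites commute. A braid relation compares the
two ways of turning three adjacent entries $\gamma\beta\alpha$ into
$\alpha\beta\gamma$, where $\alpha<\beta<\gamma$. Call their sites $1,2,3$.
Both products have the same three denominators, which we omit. Pulling
symmetric factors to the left, we find
\begin{align*}
\pi_1(\beta,\alpha)\pi_2(\gamma,\alpha)\pi_1(\gamma,\beta)
&=M\,(z_1-\nu_\beta)\,\partial_1\partial_2(z_2-\tau_\beta)\partial_1,\\
\pi_2(\gamma,\beta)\pi_1(\gamma,\alpha)\pi_2(\beta,\alpha)
&=M\,(z_3-\tau_\beta)\,\partial_2\partial_1(z_2-\nu_\beta)\partial_2,
\end{align*}
with $M=(z_1-\nu_\gamma)(z_2-\nu_\gamma)(z_2-\tau_\alpha)(z_3-\tau_\alpha)$.
Now use $\partial_2z_2=z_3\partial_2+1$, $\partial_1z_2=z_1\partial_1-1$,
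$\partial_i^2=0$ and
$\partial_1\partial_2\partial_1=\partial_2\partial_1\partial_2$. Both lines
become $M(z_1-\nu_\beta)(z_3-\tau_\beta)\partial_1\partial_2\partial_1$.
\end{proof}

\begin{lemma}\label{lem-reach}
Every configuration is reached from $12\dots N$ by moves on the ring. Hence
$(\mathrm E_1),\dots,(\mathrm E_N)$ and \eqref{norm} have at most one
solution.
\end{lemma}

\begin{proof}
Moving the particle $N$ to the right $N-1$ times rotates a configuration by
one site. So from $\bw(N,h-1)$ we can reach
$h\,(h+1)\dots N\,(h-1)\dots1$. Moving $N,N-1,\dots,h+1$ in turn past the
block $(h-1)\dots1$ then gives $\bw(N,h)$. Thus $12\dots N=\bw(N,1)$ leads
to $\bw(N,N)=\bw_0$, which leads to every configuration.
\end{proof}

\section{Solution of the exchange equations}\label{sec-sol}

\subsection{Descending configurations}

Given $\bw$, let $x_\alpha$ be the spectral parameter of the site occupied
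by the particle $\alpha$, that is, $x_{w_i}=z_i$. Put
$V_\beta(u)=\prod_{\gamma\geq\beta}(u-\nu_\gamma)$. To the particle $\beta$
we attach a \emph{Schubert factor} and a \emph{trivial factor},
\begin{align}
S^\bw_\beta&=\sum_{\alpha\leq\beta}\ \prod_{\gamma\neq\beta}(x_\gamma-\tau_\alpha)
\prod_{\substack{\delta\leq\beta\\ \delta\neq\alpha}}
\frac{V_\beta(\tau_\delta)}{\tau_\delta-\tau_\alpha},\label{def-S}\\
T^\bw_\beta&=c_\beta\prod_{\alpha<\beta}(x_\alpha-\nu_\beta)
\prod_{\gamma>\beta}(x_\gamma-\tau_\beta).\label{def-T}
\end{align}
Both depend on $\bw$ only through the $x$'s. Both are symmetric in the
$x_\alpha$ with $\alpha<\beta$, and in the $x_\gamma$ with $\gamma>\beta$.

\begin{theorem}[{\cite[Theorem 15]{C}}]\label{th-main}
The equations $(\mathrm E_1),\dots,(\mathrm E_N)$ have exactly one solution
normalized by \eqref{norm}. It is invariant under rotation,
\begin{equation}\label{rot}
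\psi_{w_1\dots w_N}(z_1,\dots,z_N)=\psi_{w_2\dots w_Nw_1}(z_2,\dots,z_N,z_1),
\end{equation}
and for $\bw=\bw(N,h)$, $1\leq h\leq N$, its component is
\begin{equation}\label{main}
\boxed{\ \psi_\bw=\prod_{\beta\leq h}S^\bw_\beta\prod_{\beta>h}T^\bw_\beta .\ }
\end{equation}
\end{theorem}

\begin{remark}
In the notation of \cite{C}, the product $\prod_{\beta>h}T^\bw_\beta$ is
$\phi^{(N,h)}G_{[h+1,N],\bw,1,N}(\bz)$. If $w_i=\beta$, the polynomial
$\mathfrak S^{\beta,N-\beta+1}(\bz_{\widehat i},\btau,\bnu^c)$ of \cite{C} is
$$
\prod_{\alpha\leq\beta}V_\beta(\tau_\alpha)\oint_{\btau}\frac{du}{2\pi\mathrm i}\,
\frac{\prod_{j\neq i}(z_j-u)}{V_\beta(u)\prod_{\alpha\leq\beta}(u-\tau_\alpha)}
=(-1)^{\beta-1}S^\bw_\beta .
$$
So \eqref{main} is Cantini's formula with a sign $(-1)^{h(h-1)/2}$ restored.
The sign is already needed for $N=2$, where
$\psi_{21}=(z_1-\tau_1)(z_2-\nu_2)$. In Theorem~\ref{th-stat} we have also
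corrected the index and the sign of $\bnu^c$ printed in
\cite[Corollary 16]{C}, in agreement with the end of \cite[Section 5.3]{C}.
\end{remark}

\subsection{Partial fractions}

Let $u$ be a new variable and $P(u)=\prod_{j=1}^N(z_j-u)$. The following
fraction has degree $-1$ in $u$ and simple poles, so we can write
\begin{equation}\label{pf}
\frac{(-1)^{\beta-1}\,P(u)\prod_{\alpha\leq\beta}V_\beta(\tau_\alpha)}
{V_\beta(u)\prod_{\alpha\leq\beta}(u-\tau_\alpha)}=f_\beta(u)-g_\beta(u),
\end{equation}
where $f_\beta$ is a linear combination of the $1/(u-\tau_\alpha)$ with
$\alpha\leq\beta$, and $g_\beta$ of the $1/(u-\nu_\gamma)$ with
$\gamma\geq\beta$. All the coefficients are symmetric in $\bz$, so they are
constants for the operators $\pi_i$.

The residue of \eqref{pf} at $\tau_\alpha$ is $x_\beta-\tau_\alpha$ times the
$\alpha$-th term of \eqref{def-S}, and $P(x_\beta)=0$. Hence
\begin{equation}\label{two}
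S^\bw_\beta=f_\beta(x_\beta)=g_\beta(x_\beta).
\end{equation}
Only two of the residues will matter:
\begin{align}
\Res_{\tau_\beta}f_\beta&=c_\beta\,P(\tau_\beta)
\prod_{\alpha<\beta}\frac{\tau_\alpha-\nu_\beta}{\tau_\alpha-\tau_\beta},
\label{res-f}\\
\Res_{\nu_\beta}g_\beta&=c_\beta\,P(\nu_\beta)
\prod_{\gamma>\beta}\frac{\tau_\beta-\nu_\gamma}{\nu_\beta-\nu_\gamma}.
\label{res-g}
\end{align}

\subsection{Crossing a descending block}

A \emph{block} is a string of entries on consecutive sites among
$1,\dots,N$. When a particle crosses a descending block, in either direction,
its Schubert factor turns into its trivial factor.

\begin{proposition}\label{prop-cross}
Let $(\psi_\bw)$ satisfy $(\mathrm E_1),\dots,(\mathrm E_{N-1})$. Below, $C$
denotes a function symmetric in the spectral parameters of the block.

\noindent
1) Let $\bw$ contain the block $\beta(\beta-1)\dots1$, and let $\bw'$ be
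obtained by moving $\beta$ to its right end. Then
$$
\psi_\bw=C\prod_{\alpha\leq\beta}S^\bw_\alpha\quad\Longrightarrow\quad
\psi_{\bw'}=C\,T^{\bw'}_\beta\prod_{\alpha<\beta}S^{\bw'}_\alpha .
$$
2) Let $\bw$ contain the block $N(N-1)\dots\beta$, and let $\bw'$ be obtained
by moving $\beta$ to its left end. Then
$$
\psi_\bw=C\prod_{\gamma\geq\beta}S^\bw_\gamma\quad\Longrightarrow\quad
\psi_{\bw'}=C\,T^{\bw'}_\beta\prod_{\gamma>\beta}S^{\bw'}_\gamma .
$$
\end{proposition}

\begin{proof}
Throughout the proof the $x$'s refer to $\bw'$.

1) Consider the moment when $\beta$ is at site $i$ and has still to cross
$\alpha,\dots,1$. We claim that the component is then
$$
C\,K_\alpha(z_i)\,f_\alpha(z_{i+1})\cdots f_1(z_{i+\alpha}),
$$
where $K_\alpha(u)$ is a linear combination of the $1/(u-\tau_\delta)$,
$\delta\in\{1,\dots,\alpha,\beta\}$, whose coefficients are rational
functions symmetric in $z_i,\dots,z_{i+\alpha}$. By \eqref{two} this holds at
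the start, with $K_{\beta-1}=f_\beta$.

The next move leaves $\alpha$ at its final site $i$, so $z_i=x_\alpha$. The
operator $\pi_i(\beta,\alpha)$ replaces $K_\alpha(z_i)f_\alpha(z_{i+1})$ by
$K_{\alpha-1}(z_{i+1})$, where
$$
K_{\alpha-1}(u)=\frac{(x_\alpha-\nu_\beta)(u-\tau_\alpha)}{\tau_\alpha-\nu_\beta}
\cdot\frac{K_\alpha(x_\alpha)f_\alpha(u)-K_\alpha(u)f_\alpha(x_\alpha)}{x_\alpha-u}.
$$
This function of $u$ vanishes at infinity and is regular at $x_\alpha$. The
factor $u-\tau_\alpha$ cancels its pole at $\tau_\alpha$, and its
coefficients are symmetric in $z_{i+1},\dots,z_{i+\alpha}$. This proves the
claim. Moreover $f_\alpha$ is regular at $\tau_\beta$, so
$$
\Res_{\tau_\beta}K_{\alpha-1}=
\frac{\tau_\alpha-\tau_\beta}{\tau_\alpha-\nu_\beta}\cdot
\frac{x_\alpha-\nu_\beta}{x_\alpha-\tau_\beta}\,f_\alpha(x_\alpha)\,
\Res_{\tau_\beta}K_\alpha .
$$
At the end only the pole $\tau_\beta$ is left. The first fractions on the
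right cancel the product in \eqref{res-f}, and we obtain
$$
\psi_{\bw'}=C\,K_0(x_\beta)=C\,\frac{c_\beta P(\tau_\beta)}{x_\beta-\tau_\beta}
\prod_{\alpha<\beta}\frac{x_\alpha-\nu_\beta}{x_\alpha-\tau_\beta}\,f_\alpha(x_\alpha).
$$
Since $P(\tau_\beta)=\prod_\gamma(x_\gamma-\tau_\beta)$, this is
$C\,T^{\bw'}_\beta\prod_{\alpha<\beta}S^{\bw'}_\alpha$.

2) Argue in the same way with the other expansion in \eqref{two}. When
$\beta$ has still to cross $\gamma,\dots,N$, it carries a function
$L_\gamma(u)$ with simple poles among $\nu_\beta,\nu_\gamma,\dots,\nu_N$,
starting from $L_{\beta+1}=g_\beta$. Crossing $\gamma$ gives
$$
L_{\gamma+1}(u)=\frac{(u-\nu_\gamma)(x_\gamma-\tau_\beta)}{\tau_\beta-\nu_\gamma}
\cdot\frac{g_\gamma(u)L_\gamma(x_\gamma)-g_\gamma(x_\gamma)L_\gamma(u)}{u-x_\gamma}.
$$
This removes the pole $\nu_\gamma$ and multiplies the residue at $\nu_\beta$
by
$$
\frac{\nu_\beta-\nu_\gamma}{\tau_\beta-\nu_\gamma}\cdot
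\frac{x_\gamma-\tau_\beta}{x_\gamma-\nu_\beta}\,g_\gamma(x_\gamma).
$$
By \eqref{res-g},
\[
\psi_{\bw'}=C\,\frac{c_\beta P(\nu_\beta)}{x_\beta-\nu_\beta}
\prod_{\gamma>\beta}\frac{x_\gamma-\tau_\beta}{x_\gamma-\nu_\beta}\,g_\gamma(x_\gamma)
=C\,T^{\bw'}_\beta\prod_{\gamma>\beta}S^{\bw'}_\gamma .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
By Lemma~\ref{lem-open}, let $(\psi_\bw)$ be the solution of
$(\mathrm E_1),\dots,(\mathrm E_{N-1})$ with
$\psi_{\bw_0}=\prod_\beta S^{\bw_0}_\beta$. This is \eqref{main} for $h=N$.

Moving $h$ to the right end of the block $h\dots1$ turns $\bw(N,h)$ into
$\bw(N,h-1)$. So part 1) of Proposition~\ref{prop-cross}, with
$C=\prod_{\gamma>h}T^\bw_\gamma$, takes \eqref{main} from $h$ to $h-1$. Thus
\eqref{main} holds for every $h$. As $S^\bw_1=T^\bw_1$, the case $h=1$ reads
$\psi_{12\dots N}=\prod_\beta T_\beta^{12\dots N}$, which is \eqref{norm}.

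Next start from $\bw_0$ and move a particle $\beta$ to site $N$ or to site
$1$. Apply part 1) with $C=\prod_{\gamma>\beta}S^{\bw_0}_\gamma$ in the first
case, and part 2) with $C=\prod_{\alpha<\beta}S^{\bw_0}_\alpha$ in the
second. Both give
$$
\psi_\bw=T^\bw_\beta\prod_{\alpha\neq\beta}S^\bw_\alpha,\qquad
\bw=N\dots\widehat\beta\dots1\,\beta\quad\text{or}\quad
\bw=\beta\,N\dots\widehat\beta\dots1,
$$
where the hat denotes omission. Rotating a configuration together with its
spectral parameters does not change the $x$'s. Hence \eqref{rot} holds for
$\bw=\beta\,N\dots\widehat\beta\dots1$.

Every configuration with $w_1=\beta$ is reached from this one by moves at
$2,\dots,N-1$. The left side of \eqref{rot} satisfies
$(\mathrm E_1),\dots,(\mathrm E_{N-1})$, and so the right side satisfies
$(\mathrm E_2),\dots,(\mathrm E_N)$. The equations they have in common
extend \eqref{rot} to all $\bw$. Therefore $(\psi_\bw)$ satisfies
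$(\mathrm E_N)$ as well. Uniqueness is Lemma~\ref{lem-reach}.
\end{proof}

\begin{remark}
In \cite{C}, $(\mathrm E_i)$ is the component form of
$\check R_i(z_i,z_{i+1})\Psi=s_i\circ\Psi$, and is derived for the fixed
vector of the scattering matrices. Such a matrix consists of $N-1$
consecutive $\check R$ matrices, which carry one spectral parameter around
the ring, followed by a rotation. So the exchange equations and \eqref{rot}
show directly that the vector constructed here is fixed by them.
\end{remark}

\section{The stationary measure}\label{sec-stat}

Let $(\psi_\bw)$ be the solution in Theorem~\ref{th-main}. The component
$\psi_{\bw_0}$ has degree at most $N-1$ in each variable, and the operators
$\pi_i$ preserve this bound. We may therefore define $p_\bw$ and $q_{\bw,i}$
by
$$
\psi_\bw=(z_1\cdots z_N)^{N-1}\Big(p_\bw+\sum_{i=1}^N\frac{q_{\bw,i}}{z_i}
+\text{terms of lower degree}\Big).
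$$

\begin{proposition}\label{prop-stat}
The $p_\bw$ form the stationary measure of the process.
\end{proposition}

\begin{proof}
Let $w_i=\alpha<\beta=w_{i+1}$ and $\bw'=s_i\bw$. By $(\mathrm E_i)$,
$\psi_\bw$ is $(z_i-\nu_\beta)(z_{i+1}-\tau_\alpha)$ times a polynomial
symmetric in $z_i,z_{i+1}$. This gives the first identity below, and the
leading coefficient of $(\mathrm E_i)$ gives the second:
$$
q_{\bw,i+1}-q_{\bw,i}=-(\tau_\alpha-\nu_\beta)p_\bw,\qquad
q_{\bw',i+1}-q_{\bw',i}=(\tau_\alpha-\nu_\beta)p_\bw .
$$
So for every configuration $\bw$, the difference $q_{\bw,i+1}-q_{\bw,i}$ is
the net flow into $\bw$ due to the bond $(i,i+1)$. Its sum around the ring
is zero. The stationary measure is unique up to a factor, since by
Lemma~\ref{lem-reach} the process reaches $12\dots N$ from every
configuration.
\end{proof}

The next statement is \cite[Theorem 18]{C}, together with its counterpart
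for the $p_\bw$. The rotation argument for the denominators is Cantini's.

\begin{proposition}\label{prop-prime}
The $\psi_\bw$ are relatively prime elements of $\mathbb Z[\btau,\bnu,\bz]$,
and the $p_\bw$ are relatively prime elements of $\mathbb Z[\btau,\bnu]$.
\end{proposition}

\begin{proof}
By \eqref{S-dd} below, $\psi_{\bw_0}\in\mathbb Z[\btau,\bnu,\bz]$. So the
reduced denominator of $\psi_\bw$ divides the product of the
$\tau_\alpha-\nu_\beta$ over the pairs $\alpha<\beta$ with $\alpha$ to the
left of $\beta$ in $\bw$. By \eqref{rot} the denominator is unchanged by
rotation. Bringing $\beta$ to site $1$ shows that no $\tau_\alpha-\nu_\beta$
occurs in it.

A common prime factor of the $\psi_\bw$ is one of the linear forms in
\eqref{norm}. It is not $z_i-\tau_\alpha$ or $z_i-\nu_\gamma$, as one sees by
rotating $12\dots N$ so that site $i$ carries $1$ or $N$ respectively. For
both families it remains to show that no $\tau_\alpha-\nu_\gamma$ divides
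$p_{\bw_0}=\prod_\beta\ell_\beta$, where
$$
\ell_\beta=\sum_{\epsilon\leq\beta}\ \prod_{\delta\leq\beta,\ \delta\neq\epsilon}
\frac{V_\beta(\tau_\delta)}{\tau_\delta-\tau_\epsilon}
$$
is the leading coefficient of $S^\bw_\beta$. If
$\alpha\leq\beta\leq\gamma$, setting $\nu_\gamma=\tau_\alpha$ leaves exactly
one nonzero term, the one with $\epsilon=\alpha$. In particular
$\ell_\beta\neq0$. In the other cases $\ell_\beta$ is independent of
$\tau_\alpha$ or of $\nu_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-stat}]
Combine Propositions~\ref{prop-stat} and \ref{prop-prime} with the leading
coefficients of \eqref{norm} and \eqref{main}. The leading coefficient of
$T^\bw_\beta$ is $c_\beta$, and that of $S^\bw_\beta$ is given by
\eqref{S-schub} below.
\end{proof}

\appendix

\section{Schubert polynomials}\label{app}

Here the divided differences $\partial_i$ act on $\btau$. Lagrange's formula
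for an iterated divided difference is
$$
\partial_1\cdots\partial_{\beta-1}F(\tau_\beta)=\sum_{\alpha\leq\beta}
\frac{F(\tau_\alpha)}{\prod_{\delta\leq\beta,\,\delta\neq\alpha}(\tau_\delta-\tau_\alpha)} .
$$
Take $F(u)=\prod_{\gamma\neq\beta}(x_\gamma-u)/V_\beta(u)$ and multiply by
the symmetric function $\prod_{\alpha\leq\beta}V_\beta(\tau_\alpha)$. This
gives
\begin{equation}\label{S-dd}
S^\bw_\beta=\partial_1\cdots\partial_{\beta-1}
\Big(\prod_{\alpha<\beta}V_\beta(\tau_\alpha)
\prod_{\gamma\neq\beta}(x_\gamma-\tau_\beta)\Big)\in\mathbb Z[\btau,\bnu,\bz].
\end{equation}

We use two standard properties of the double Schubert polynomials
$\mathfrak S_\sigma(\btau,\mathbf v)$, see \cite[Chapter VI]{M}. If
$\sigma_i>\sigma_{i+1}$, then
$\partial_i\mathfrak S_\sigma=\mathfrak S_{\sigma s_i}$. For the dominant
permutation $\rho=(m+1,\dots,N,1,\dots,m)$, one has
$\mathfrak S_\rho=\prod_{i\leq N-m,\,j\leq m}(\tau_i-v_j)$.

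With $m=N-\beta+1$ and $\mathbf v=\bnu^c$, the last product is
$\prod_{\alpha<\beta}V_\beta(\tau_\alpha)$. The operator
$\partial_1\cdots\partial_{\beta-1}$ brings the entry $1$ of $\rho$ to the
front. So the leading coefficient of \eqref{S-dd} is, as in
\cite[Appendix A]{C},
\begin{equation}\label{S-schub}
\ell_\beta=\mathfrak S_{\sigma(N-\beta+1,N)}(\btau,\bnu^c).
\end{equation}

\end{document}
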